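\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cond}{Condition}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\cn}{\mathcal N}
\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\N}{\mathbf N}
\newcommand{\T}{\mathbf T}
\newcommand{\One}{\mathbf 1}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cda}{\mathcal C_\D(\A)}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\begin{document}
\title{A Classification of Noncommutative Manifolds from Torus Actions and $k$-Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
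\maketitle

\centerline{Abstract}
In \cite{PRS2}, Pask, Rennie and Sims proposed nine conditions for nonunital semifinite noncommutative manifolds, and studied them for single exit $k$-graphs with finitely generated $K$-theory. We decide exactly when these conditions hold, for all row-finite locally convex $k$-graphs with a faithful graph trace, and more generally for torus actions. Every such $k$-graph without sinks is orientable, and it satisfies the first eight conditions precisely when its trace is bounded below. All nine hold precisely for amplified noncommutative tori.

\tableofcontents

\section{Introduction}

This paper determines which gauge spectral triples are noncommutative manifolds. Connes' conditions \cite{C1}, in the form used in \cite{RV}, concern unital algebras and the operator trace. Nonunital versions appear in \cite{R1,GGISV}. In \cite{PRS2}, Pask, Rennie and Sims gave nine conditions which make sense for triples that are both nonunital and semifinite. Their test cases were the gauge spectral triples of \cite{PRen,PRS1}.

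The main results of \cite{PRS2}, Theorems 3.4 and 4.4, assert the nine conditions for connected, locally finite $k$-graphs with no sources, a faithful graph trace $g$, finitely generated $K$-theory, and exactly one edge of each colour leaving each vertex. This last hypothesis is the \emph{single exit} condition; it is called single entry for directed graphs, where the arrows are reversed. It is used to build an orientation cycle, and \cite{PRS2} leaves open whether other graphs are orientable. The survey \cite{CPR} keeps the hypothesis, and we know of no later work removing it.

We replace all these hypotheses by necessary and sufficient ones (Theorem \ref{main}). Every $k$-graph with no sinks and a faithful graph trace is orientable. It satisfies Conditions 1 to 8 if and only if $\inf g>0$, and if it is connected it passes the irreducibility test carried out in \cite{PRS2}. When sinks are allowed, one density condition has to be added. We deduce this from a classification for torus actions with an invariant trace (Theorem \ref{torus}).

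The classification also corrects \cite{PRS2}. Condition 9, irreducibility, is stated there for operators in a von Neumann algebra $\cn$, but is verified only for elements of the algebra $\A$. As stated, it fails for every single exit $k$-graph with more than one vertex. We treat both versions. The nine conditions as stated hold exactly when the algebra is a noncommutative torus tensored with the compact operators on some Hilbert space, and we list the $k$-graphs for which this happens. We also show that finitely generated $K$-theory is not necessary for finiteness, and in rank two is not sufficient.

Some of our orientation cycles are locally finite sums of boundaries. The condition in \cite{PRS2} permits this, but one may prefer to demand a finite cycle over a unitization, as in \cite{GGISV}. Theorem \ref{finitecycle} decides that question too, for each central summand of a $k$-graph manifold without sinks. Such a cycle exists exactly when the summand widens exponentially wherever its width is not minimal.

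The idea of pushing a defect off to infinity, and its link with amenability, comes from Block and Weinberger \cite{BW}. The algebraic structure we meet when $\inf g>0$ is close to that found for $k$-graphs with enough ends in the appendix of \cite{PRS1}.

\section{Background on $k$-Graph Algebras and Gauge Spectral Triples}

\subsection{The $C^*$-algebras of $k$-Graphs}

We follow the conventions of \cite{RSY,PRS1}, also when $k=1$. A $k$-graph is a countable category $\Lambda$ with a degree functor $d:\Lambda\to\N^k$ having unique factorisations. Write $\Lambda^n=d^{-1}(n)$, and let $v\Lambda^n$ and $\Lambda^nv$ be the paths in $\Lambda^n$ with range $v$ and source $v$ respectively. Let $e_1,\dots,e_k$ be the generators of $\N^k$ and $\One$ their sum. The $k$-graph has \emph{no sources} if each $v\Lambda^n$ is nonempty, and \emph{no sinks} if each $\Lambda^nv$ is nonempty.

All our $k$-graphs are \emph{row-finite}, meaning that each $v\Lambda^n$ is finite. They are also \emph{locally convex}: if $f\in\Lambda^{e_i}$, $j\ne i$ and $r(f)\Lambda^{e_j}\neq\emptyset$, then $s(f)\Lambda^{e_j}\ne\emptyset$. The set $\Lambda^{\le n}$ consists of the paths $\lambda$ of degree at most $n$ with no proper extension $\lambda\mu$ of degree at most $n$. Each path in $\Lambda^{\le m+n}$ is uniquely a product of one in $\Lambda^{\le m}$ and one in $\Lambda^{\le n}$, and all such products lie in $\Lambda^{\le m+n}$.

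The algebra $C^*(\Lambda)$ is generated by nonzero partial isometries $S_\lambda$. The $p_v=S_v$ are mutually orthogonal projections, and
\[
S_\lambda S_\mu=S_{\lambda\mu},\qquad S_\lambda^*S_\lambda=p_{s(\lambda)},\qquad p_v=\sum_{\lambda\in v\Lambda^{\le n}}S_\lambda S_\lambda^*.
\]
The span $A_c$ of the $S_\mu S_\nu^*$ is a dense $*$-subalgebra, graded by $d(\mu)-d(\nu)$ through the gauge action of $\T^k$. Its degree zero part is the increasing union of the algebras
\[
F_n=\operatorname{span}\{S_\mu S_\nu^*:\mu,\nu\in\Lambda^{\le n},\ d(\mu)=d(\nu),\ s(\mu)=s(\nu)\}.
\]
The spanning elements of $F_n$ are matrix units for a direct sum of matrix algebras, possibly of infinite size. These facts are in \cite[Sections 3 and 4]{RSY}.

A \emph{faithful graph trace} is a function $g:\Lambda^0\to(0,\infty)$ with $g(v)=\sum_{\lambda\in v\Lambda^{\le n}}g(s(\lambda))$ for all $v$ and $n$. By \cite[Proposition 3.8]{PRS1}, the formula $\tau(S_\mu S_\nu^*)=\delta_{\mu,\nu}g(s(\mu))$ identifies these functions with the faithful, densely defined, lower semicontinuous, gauge invariant traces on $C^*(\Lambda)$.

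\subsection{The Gauge Spectral Triple of a Torus Action}

Given an action $\alpha$ of $\T^k$ on $A$, put $A_n=\{a:\alpha_z(a)=z^na\}$ and $F=A_0$. Elements of $A_n$ are \emph{homogeneous of degree $n$}, and $a_n$ denotes the $n$-th Fourier coefficient of $a\in A$.

\begin{defn}
A torus system consists of a nonzero separable $C^*$-algebra $A$, a continuous action of $\T^k$ on $A$, a faithful, densely defined, lower semicontinuous invariant trace $\tau$, and the following local data:

{\rm(i)} mutually orthogonal nonzero projections $p_v\in F$, $v\in V$, of finite trace;

{\rm(ii)} a dense $*$-subalgebra $A_c$ which contains the $p_v$ and is spanned by homogeneous elements $a$ satisfying $a=p_vap_w$ for some $v,w$.
\end{defn}

A $k$-graph with a faithful graph trace gives a torus system with $V=\Lambda^0$. So does any action on a separable unital algebra with a faithful invariant tracial state, with $V$ a point. We write $F_c=F\cap A_c$, and $\phi$ always denotes a finite sum of the $p_v$.

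Let $L^2$ be the completion of $A_c$ for the inner product $\tau(x^*y)$, and let $\Phi_n$ project onto the closure $L^2_n$ of $A_c\cap A_n$. Let $M$ be the von Neumann algebra generated by $A$ acting on the left. Its commutant consists of the right multiplications $x^{op}$, $x\in M$. The trace and the action extend to $M$. The spectral subspace $M_n$ is the weak closure of $A_n$.

Put $N=2^{\lfloor k/2\rfloor}$ and choose anticommuting self-adjoint unitaries $\gamma^1,\dots,\gamma^k$ on $\C^N$. They generate $\Mat_N$. Let $\Gamma$ be the grading if $k$ is even and the identity if $k$ is odd, so that $\gamma^1\cdots\gamma^k=\zeta\Gamma$ with $|\zeta|=1$. With $\gamma(n)=\sum n_j\gamma^j$, we have
\begin{align}
\sum_{\sigma\in\Sigma_k}(-1)^\sigma\gamma(n^{\sigma(1)})\cdots\gamma(n^{\sigma(k)})&=k!\,\zeta\det(n^1,\dots,n^k)\,\Gamma,\label{cl1}\\
\Tr\big(\Gamma\gamma(n^1)\cdots\gamma(n^k)\big)&=N\zeta\det(n^1,\dots,n^k).\label{cl2}
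\end{align}
The gauge spectral triple has
\[
\HH=\C^N\otimes L^2,\qquad \D=\sum_{n\in\Z^k}\gamma(n)\otimes\Phi_n .
\]
We write $da=[\D,a]$, so that $da=\gamma(n)\otimes a$ for $a\in M_n$.

The von Neumann algebra $\cn$ is generated by $\Mat_N$ and the rank one endomorphisms $x\Phi_0y^*$, $x,y\in A_c$. This is the basic construction for $M_0\subset M$, tensored with $\Mat_N$. Thus $\cn$ is the commutant of $F^{op}$, and it has a faithful normal semifinite trace with $\tilde\tau(x\Phi_0x^*)=N\tau(x^*x)$ for $x\in M$. For $k$-graphs these are the data of \cite{PRen,PRS1}. For general actions see \cite{W} and \cite[Section 6]{CGRS}.

Finally, $\A$ is the completion of $A_c$ in the seminorms $\|\delta^m(a)\|$ and $\|\delta^m(da)\|$, where $\delta=[|\D|,\cdot]$.

\begin{lemma}\label{smooth}
The algebra $\A$ consists of the $a\in A$ for which $\|a_n\|$ decreases rapidly in $n$, and it carries the corresponding Fr\'echet topology.
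\end{lemma}
\begin{proof}
If $a\in A_n$ then $\delta^m(a)\Phi_l=(|l+n|-|l|)^ma\Phi_l$. Hence $\|\delta^m(a)\|\le|n|^m\|a\|$ and $\|\delta^m(da)\|\le|n|^{m+1}\|a\|$. Conversely, for $a\in A_c$ we have $\Phi_n\delta^m(a)\Phi_0=|n|^ma_n\Phi_0$. This has norm $|n|^m\|a_n\|$, because $F$ acts faithfully on $L^2_0$.
\end{proof}

Our main invariant is
\[
\kappa=\inf\{\tau(f^*f):f\in F_c,\ \|f\|=1\}.
\]
For a projection $q\in F_c$ we put $\Sp(q)=\{n:A_nq\ne0\}$. We call $q\neq0$ \emph{minimal} if $qFq=\C q$.

\begin{lemma}\label{minimal}
Suppose $\kappa>0$. Then each $\phi F\phi$ is finite dimensional and contained in $F_c$. If $q,q'\in F_c$ are minimal, then $q'A_nq$ is zero or is spanned by some $w\in A_c$ with $w^*w=q$ and $ww^*=q'$. The set $H_q=\{n:qA_nq\ne0\}$ is a group, and $\{n:q'A_nq\ne0\}$ is empty or a coset of it.
\end{lemma}
\begin{proof}
The trace is bounded on $\phi F\phi$, so $\tau(f^*f)\ge\kappa\|f\|^2$ there. This algebra therefore contains at most $\tau(\phi)/\kappa$ mutually orthogonal positive elements of norm one. Its maximal abelian subalgebras are finite dimensional, so it is too, and it equals its dense subspace $\phi F_c\phi$.

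If $w\in q'A_nq$ has norm one, minimality gives $w^*w=q$ and $ww^*=q'$. Any other $x\in q'A_nq$ satisfies $x=w(w^*x)\in\C w$, and $w\in A_c$ by density. The last assertions follow by multiplying these partial isometries.
\end{proof}

\subsection{Summability}

Write $\la n\ra=(1+|n|^2)^{1/2}$ and $\la\D\ra=(1+\D^2)^{1/2}$. Let $Z_n$ be the projection onto $\overline{M_nL^2}$. It is a central projection of $M_0$.

\begin{lemma}\label{weights}
For $0\le f\in M_0$ we have $\tilde\tau(f\Phi_n)=N\tau(fZ_n)$.
\end{lemma}
\begin{proof}
Take a maximal family of partial isometries $w_j\in M_n$ with orthogonal ranges. Polar decomposition shows that $\sum w_jw_j^*=Z_n$. Hence $\sum w_j\Phi_0w_j^*=Z_n\Phi_n=\Phi_n$, and $\tilde\tau(f\Phi_n)=N\sum\tau(w_j^*fw_j)=N\tau(fZ_n)$.
\end{proof}

In particular, $\phi\la\D\ra^{-k}=\sum\la n\ra^{-k}\phi\Phi_n$, and the $\phi\Phi_n$ are orthogonal projections of trace at most $N\tau(\phi)$. So $(\A,\HH,\D)$ is always a $(k,\infty)$-summable semifinite spectral triple, with local units commuting with $\D$.

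For a Dixmier trace $\tilde\tau_\omega$ and $a\in\Mat_N\otimes A_c$, put $I_\omega(a)=\tilde\tau_\omega(a\la\D\ra^{-k})$. The unitaries of $\Mat_N$ and the unitaries $\sum z^n\Phi_n$, $z\in\T^k$, lie in $\cn$ and commute with $\la\D\ra$. Conjugating by them gives
\begin{equation}\label{average}
I_\omega(T\otimes a)=N^{-1}\Tr(T)\,I_\omega(a_0),\qquad T\in\Mat_N,\ a\in A_c.
\end{equation}

We say that $S\subset\Z^k$ has \emph{positive density} if every Dixmier trace of the diagonal operator $\la n\ra^{-k}$ on $\ell^2(S)$ is nonzero. This property passes to supersets, to translates and to $-S$. Orthants and subgroups of finite index have it. A subset of finitely many affine hyperplanes does not, since the operator is then trace class.

\section{The Manifold Conditions for Torus Actions}

We take the conditions of \cite{PRS2} in their original order, with metric dimension $k$. Throughout this section $(\A,\HH,\D)$ is the gauge spectral triple of a torus system.

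\subsection{The Analytic Conditions}

\begin{cond}[Dimension]
The triple is $(k,\infty)$-summable, and $I_\omega(a)>0$ for every $\omega$ and every nonzero positive $a\in A_c$.
\end{cond}

\begin{cond}[Regularity]
Both $\A$ and $d\A$ lie in the domain of every power of $\delta$, and $\A$ is complete in the $\delta$-topology.
\end{cond}

Regularity always holds, by Lemma \ref{smooth}.

\begin{prop}\label{dimension}
If $Z_n=1$ for all $n$ in a set of positive density, then Condition 1 holds. If $\kappa>0$, then Condition 1 holds if and only if $\Sp(q)$ has positive density for every minimal $q\in F_c$.
\end{prop}
\begin{proof}
Let $a\in A_c$ be positive and nonzero. Then $a_0\ge\varepsilon q$ for some $\varepsilon>0$ and some nonzero projection $q\in M_0$ under a local unit. If $\kappa>0$ we can take $q\in F_c$ minimal. By \eqref{average}, $I_\omega(a)\ge\varepsilon\tilde\tau_\omega(q\la\D\ra^{-k})$.

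Suppose that $qZ_n=q$ for all $n\in S$. Then $q\la\D\ra^{-k}$ dominates $\sum_{n\in S}\la n\ra^{-k}q\Phi_n$. By Lemma \ref{weights}, the Dixmier trace of this sum is $N\tau(q)$ times that of the diagonal operator on $\ell^2(S)$. This proves the first claim. For minimal $q$, the projection $qZ_n$ equals $q$ if $-n\in\Sp(q)$ and is zero otherwise. With $S=-\Sp(q)$ the domination is then an equality, which proves the second claim.
\end{proof}

\subsection{The Orientation and Closedness Conditions}

Let $b$ be the Hochschild boundary, and put $\pi_\D(a^0\otimes\cdots\otimes a^k)=a^0da^1\cdots da^k$.

\begin{cond}[Orientability]
There is a possibly infinite Hochschild $k$-cycle $c=\sum_\iota a_\iota^0\otimes\cdots\otimes a_\iota^k$ for which the series $\pi_\D(c)$ converges strongly to $\Gamma$.
\end{cond}

In \cite{PRS2} a further coefficient from $\A^{op}$ is allowed; like the cycles built there, ours have this coefficient equal to $1$. Infinite cycles are meant to be locally finite, but no homology theory is fixed. Our cycles will be sums of finite cycles over $A_c$. They will be \emph{locally finite} in the sense that, for each $v$, only finitely many terms have an entry $a$ with $p_va\neq0$ or $ap_v\ne0$. None of the necessity arguments for Theorems \ref{torus} and \ref{main} uses Condition 3.

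\begin{lemma}\label{chains}
Let $B\subset M$ be a $*$-algebra spanned by homogeneous elements. Let $u_1,\dots,u_k\in B$ be homogeneous, with linearly independent degrees and with every $u_j^*u_j$ equal to the same projection $q$.

{\rm(a)} If the $u_j$ are unitaries of $qBq$ which commute up to scalars, then $\Gamma q=\pi_\D(c)$ for a finite cycle $c$ over $qBq$.

{\rm(b)} If $x\in qB$ and $y\in B$, then $\Gamma[x,y]=\pi_\D(c)$ for a finite boundary $c$ over $B$.
\end{lemma}
\begin{proof}
For (a) we use the volume cycle of the noncommutative torus \cite[Chapter 12]{GVF},
\[
c=\sum_{\sigma\in\Sigma_k}(-1)^\sigma(u_{\sigma(1)}\cdots u_{\sigma(k)})^*\otimes u_{\sigma(1)}\otimes\cdots\otimes u_{\sigma(k)}.
\]
In $bc$ the inner faces cancel in pairs under adjacent transpositions. The first face of each term cancels the last face of its cyclic shift. By \eqref{cl1}, $\pi_\D(c)$ is a nonzero multiple of $\Gamma q$, and we rescale.

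For (b), let $n^j$ be the degree of $u_j$, so that $u_j^*du_j=\gamma(n^j)\otimes q$. By \eqref{cl1}, $\Gamma x$ is a linear combination of the products $u_{\sigma(1)}^*du_{\sigma(1)}\cdots u_{\sigma(k)}^*du_{\sigma(k)}\,x$. The Leibniz rule rewrites it as a finite sum of terms $a^0da^1\cdots da^k$ with $a^j\in B$. The same rule gives the standard identity
\[
\pi_\D\big(b(a^0\otimes\cdots\otimes a^k\otimes y)\big)=(-1)^k[a^0da^1\cdots da^k,\,y],
\]
and (b) follows.
\end{proof}

\begin{defn}
A projection $q\in F_c$ is \emph{toral} if $qA_cq$ contains $k$ homogeneous unitaries which have linearly independent degrees and commute up to scalars.

It is \emph{mobile} if, for every finite $W\subset V$, there are $v_0,\dots,v_k\notin W$ and homogeneous $w_j\in p_{v_j}A_c$ with $w_j^*w_j=q$ whose degrees are affinely independent.
\end{defn}

Let $\cda$ be the algebra generated by $\A$ and $d\A$.

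\begin{prop}\label{orient}
Suppose that each $p_v$ is a finite sum of orthogonal projections which are toral or mobile. Then Condition 3 holds, and the norm closure of $\cda$ is $\Mat_N\otimes A$.
\end{prop}
\begin{proof}
List these projections as $q_i\le p_{v(i)}$. For toral $q_i$, Lemma \ref{chains}(a) gives a finite cycle $c_i$ over $q_iA_cq_i$ with $\pi_\D(c_i)=\Gamma q_i$.

Now enumerate the pairs $(i,l)$ with $q_i$ mobile and $l\ge1$. For each pair in turn choose $w^{il}_0,\dots,w^{il}_k$ as in the definition, in such a way that the associated sets $W_{il}=\{v_0,\dots,v_k\}$ are pairwise disjoint. Put $w_0^{i0}=q_i$, $W_{i0}=\{v(i)\}$ and $q_{il}=w_0^{il}(w_0^{il})^*$. For $l\ge1$ the elements
\[
u_j=w_j^{il}(w_0^{il})^*\quad(1\le j\le k),\qquad t=w_0^{i,l-1}(w_0^{il})^*
\]
satisfy $u_j^*u_j=t^*t=q_{il}$ and $tt^*=q_{i,l-1}$. The $u_j$ have independent degrees. All these elements lie in $\phi A_c\phi$, where $\phi$ is the sum of the $p_v$ over $W_{il}\cup W_{i,l-1}$. Lemma \ref{chains}(b), with $x=-t^*$ and $y=t$, gives a finite boundary $c_{il}$ over $\phi A_c\phi$ such that
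\[
\pi_\D(c_{il})=\Gamma(q_{i,l-1}-q_{il}).
\]

Let $c=\sum c_i+\sum c_{il}$. Each $v$ belongs to only finitely many of the sets $\{v(i)\}$ and $W_{il}$, so $c$ is locally finite. The $q_i$ are mutually orthogonal, and so are the $q_{il}$ with $l\ge1$. Hence any finite sum of the operators $\pi_\D(c_i)$ and $\pi_\D(c_{il})$ has norm at most $3$. On the range of $p_v$ only finitely many of them are nonzero, and their sum telescopes to $\Gamma$. So the series converges strongly to $\Gamma$, in any order of these finite cycles.

To get convergence one elementary tensor at a time, replace the $j$-th finite cycle $c'$ by $r$ consecutive copies of $c'/r$. Take $r$ so large that the images of the elementary tensors of $c'/r$ have norms summing to less than $1/j$. Each new partial sum is then within $1/j$ of a convex combination of two consecutive old ones.

Finally, for each $i$ there are homogeneous $u\in A_c$ with $u^*u=q_i$ whose degrees $n$ span $\R^k$. Since $u^*du=\gamma(n)\otimes q_i$, the algebra $\cda$ contains every $\gamma^j\otimes q_i$. It therefore contains $\Mat_N\otimes A_c$, and it is contained in $\Mat_N\otimes A$.
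\end{proof}

\begin{prop}\label{dichotomy}
If $\kappa>0$ and Condition 1 holds, then every minimal $q\in F_c$ is toral or mobile. In particular Proposition \ref{orient} applies.
\end{prop}
\begin{proof}
Suppose $H_q$ has rank $k$. Choose unitaries in $qA_nq$ for $k$ independent degrees $n\in H_q$. They commute up to scalars because each $qA_nq$ has dimension at most one. So $q$ is toral.

Suppose $H_q$ has smaller rank, and let $W\subset V$ be finite. Using Lemma \ref{minimal}, split each $p_v$ into finitely many minimal projections $q'$. The degrees $n$ with $p_vA_nq\ne0$ for some $v\in W$ form finitely many cosets of $H_q$, and so lie in finitely many affine hyperplanes. But $\Sp(q)$ has positive density by Proposition \ref{dimension}. Its remaining elements therefore lie in no affine hyperplane, and they include $k+1$ affinely independent degrees. Each of these is the degree of a partial isometry in some $q'A_cq$, with $q'\le p_v$ and $v\notin W$. So $q$ is mobile.
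\end{proof}

\begin{cond}[Closedness]
$I_\omega(\Gamma\,da^1\cdots da^k)=0$ for all $\omega$ and all $a^1,\dots,a^k$.
\end{cond}

As in \cite{PRS2}, we test this on $A_c$, where the Dixmier trace is always defined. The determinant argument given there works for every torus system. If $a^j$ has degree $n^j$, then \eqref{cl2} and \eqref{average} give
\[
I_\omega(\Gamma\,da^1\cdots da^k)=\zeta\det(n^1,\dots,n^k)\,I_\omega\big((a^1\cdots a^k)_0\big).
\]
The determinant vanishes if $\sum n^j=0$, and the last factor vanishes otherwise. By continuity the conclusion extends to each $\phi\A\phi$.

\subsection{The Bimodule Conditions}

Give $\HH_\infty=\bigcap_m\operatorname{dom}\D^m$ the seminorms $\|\D^mx\|$. The next condition collects the four points by which \cite{PRS2} defines finiteness. The Hermitian product used there is $(x|y)=x^*y$. For this product the $C^*$-completion of $A_c^N$ is $A^N$, which comes from a finitely generated free module over any unitization.

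\begin{cond}[Finiteness]
The space $\HH_\infty$ is a continuous right $\A$-module. The identity map of $A_c^N$ extends to a continuous embedding of $\HH_\infty$ in $A^N$, and $x^*y\in\A$ for all $x,y\in\HH_\infty$.
\end{cond}

\begin{prop}\label{finite}
Condition 5 holds if and only if $\kappa>0$. In that case $L^2_n\subset A_n$ and $\HH_\infty\subset\A^N$.
\end{prop}
\begin{proof}
On $\ker\D=\C^N\otimes L^2_0$ the topology of $\HH_\infty$ is that of $\HH$. A continuous embedding therefore gives $\|f\|^2\le C\tau(f^*f)$ for $f\in F_c$, and so $\kappa>0$.

Conversely, let $\kappa>0$. For homogeneous $x\in A_c$ we have $|x|\in F_c$ by Lemma \ref{minimal}, so $\kappa\|x\|^2\le\|x\|_2^2$. This gives a continuous map $L^2_n\to A_n$, which is injective because $\|xp_v\|_2\le\|x\|\tau(p_v)^{1/2}$. A vector lies in $\HH_\infty$ exactly when its homogeneous components decrease rapidly in $\|\cdot\|_2$. By Lemma \ref{smooth}, $\HH_\infty$ therefore embeds continuously in $\A^N$, and $x^*y\in\A$. The estimate $\|x_na_l\|_2\le\|x_n\|_2\|a_l\|$ makes $\HH_\infty$ a continuous $\A$-module.
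\end{proof}

\begin{cond}[First Order]
The right action of $\A$ commutes with $\A$ and with $d\A$.
\end{cond}

This always holds, since $d\A\subset\Mat_N\otimes A$.

\begin{cond}[Spin$^c$]
The $C^*$-module completion of $\HH_\infty$ implements a Morita equivalence between the norm closure of $\cda$ and $A$.
\end{cond}

The compact endomorphisms of $A^N$ form the algebra $\Mat_N\otimes A$. So Conditions 1 and 5 together imply Conditions 3 and 7, by Propositions \ref{orient}, \ref{dichotomy} and \ref{finite}.

\begin{cond}[Reality]
There is an antiunitary $J$ with $Ja^*J^{-1}=a^{op}$, $J^2=\epsilon$, $J\D=\epsilon'\D J$ and, for even $k$, $J\Gamma=(-1)^{k/2}\Gamma J$. Here $\epsilon=-1$ exactly for $k\equiv2,3,4,5$ and $\epsilon'=-1$ exactly for $k\equiv1,5$, modulo $8$.
\end{cond}

Charge conjugation on the flat torus is an antiunitary $C$ on $\C^N$ with $C^2=\epsilon$, $C\gamma^j=-\epsilon'\gamma^jC$ and, for even $k$, $C\Gamma=(-1)^{k/2}\Gamma C$; see \cite[Chapters 9 and 12]{GVF}. The involution of $L^2$ exchanges $\Phi_n$ and $\Phi_{-n}$. So $J(\xi\otimes x)=C\xi\otimes x^*$ always satisfies Condition 8.

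\begin{cond}[Irreducibility]
Every operator in $\cn$ which commutes with $\D$ and $\A$ is a scalar.
\end{cond}

We write \textbf{Condition 9$'$} for the same statement with $\cn$ replaced by $\A+\C1$. This is the statement for which an argument is given in \cite{PRS2}.

\begin{prop}\label{factor}
Condition 9 implies that $M_0$ is a factor. The converse holds whenever $\cda$ is dense in $\Mat_N\otimes A$.
\end{prop}
\begin{proof}
If $x$ is central in $M_0$, then $x^{op}$ commutes with $F^{op}$ and so belongs to $\cn$. It also commutes with $\A$ and $\D$. This proves the first claim.

Conversely, let $T\in\cn$ commute with $\A$ and $\D$. Then $T$ commutes with $\Mat_N\otimes A$, so $T=x^{op}$ for some $x\in M$. As $T$ preserves $\ker\D$, each $p_vx$ has degree zero, and so $x\in M_0$. As $T\in\cn$, the element $x$ commutes with $F$. Hence it is central in $M_0$.
\end{proof}

We can now assemble the classification for torus actions.

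\begin{thm}\label{torus}
The gauge spectral triple of any torus system satisfies Conditions 2, 4, 6 and 8.

{\rm(1)} It satisfies Conditions 1 to 8 if and only if $\kappa>0$ and $\Sp(q)$ has positive density for every minimal $q\in F_c$.

{\rm(2)} It satisfies Conditions 1 to 9 if and only if $A\cong\K(\ell^2I)\otimes B$ equivariantly. Here $I$ is a finite or countable set, the action on $\K(\ell^2I)$ is trivial, and $B$ is a twisted group $C^*$-algebra of a subgroup $G\subset\Z^k$ of finite index, with the dual action.
\end{thm}
\begin{proof}
Only (2) remains. Suppose all nine conditions hold. Then $\kappa>0$, and splitting the $p_v$ gives orthogonal minimal projections $q_i$, $i\in I$, which sum strictly to $1$. Fix one of them, $q$. Since $M_0$ is a factor, each $q_iFq$ is nonzero, and so contains a partial isometry from $q$ to $q_i$. These partial isometries give an equivariant isomorphism $A\cong\K(\ell^2I)\otimes qAq$.

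By Lemma \ref{minimal}, $qAq$ is the closed span of unitaries, one in each degree of $G=H_q$, which multiply up to scalars. It is thus a twisted group algebra of $G$; compare \cite{OPT}. Moreover $\Sp(q)=G$, so Condition 1 forces $G$ to have finite index.

Conversely, suppose $A$ has the stated form. Then $F=\K(\ell^2I)$, and $\tau$ restricts to a multiple of the usual trace. So $\kappa>0$, $M_0$ is a factor, and $\Sp(q)=G$ for each minimal $q$. Now apply (1) and Propositions \ref{dichotomy} and \ref{factor}.
\end{proof}

\section{$k$-Graph Manifolds}

In this section $\Lambda$ is a row-finite locally convex $k$-graph with a faithful graph trace $g$, and $A=C^*(\Lambda)$.

\noindent{\bf Finiteness}

\begin{lemma}\label{kappa}
We have $\kappa=\inf g$. Every minimal $q\in F_c$ has the form $ww^*$, with $w\in A_c$ homogeneous and $w^*w$ a minimal vertex projection. The $k$-graph admits some graph trace with positive infimum if and only if $\sup_n|v\Lambda^{\le n}|<\infty$ for every $v$.
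\end{lemma}
\begin{proof}
The diagonal matrix units $S_\mu S_\mu^*$ of $F_n$ have trace $g(s(\mu))$. So $\kappa\ge\inf g$, and taking $f=p_v$ gives equality. A minimal $q\in F_c$ lies in some $F_n$, where it is equivalent to some $S_\mu S_\mu^*$. Conjugation by $S_\mu$ then shows that $p_{s(\mu)}$ is minimal.

Any graph trace satisfies $g(v)\ge|v\Lambda^{\le n}|\inf g$. Conversely, the identity
\[
|v\Lambda^{\le m+n}|=\sum_{\lambda\in v\Lambda^{\le m}}|s(\lambda)\Lambda^{\le n}|
\]
shows that $|v\Lambda^{\le n}|$ increases with $n$. If the limit is always finite, the same identity shows that it is a graph trace, with values at least $1$.
\end{proof}

For $k=1$, K\"onig's lemma turns the last criterion into the statement that every infinite path eventually has no entrances. There is no restriction on the number of ends.

\noindent{\bf Dimension and Orientation}

\begin{lemma}\label{past}
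Suppose $\Lambda$ has no sinks and $W=r(\Lambda v)$ is finite. Then $W$ is the vertex set of a connected component. Each vertex of $W$ emits and receives exactly one edge of each degree $e_j$.
\end{lemma}
\begin{proof}
An edge with source in $W$ has range in $W$. Summing over edges $f$ of degree $e_j$ gives
\[
\sum_{u\in W}g(u)\ \ge\sum_{r(f)\in W}g(s(f))\ \ge\sum_{s(f)\in W}g(s(f))\ \ge\ \sum_{u\in W}g(u).
\]
So all three inequalities are equalities. The first says that each $u\in W$ receives such an edge. The second says that no such edge enters $W$ from outside. The third says that each $u\in W$ emits exactly one. There are then $|W|$ of these edges, so each $u\in W$ receives exactly one.
\end{proof}

\begin{prop}\label{nosinks}
If $\Lambda$ has no sinks, then Conditions 1 and 3 hold. If $\Lambda$ is also connected, then Condition 9$'$ holds.
\end{prop}
\begin{proof}
For $n\in\N^k$ and $\lambda\in\Lambda^nv$, the element $S_\lambda^*\in A_{-n}$ has range projection $p_v$. So $Z_{-n}=1$, and Proposition \ref{dimension} gives Condition 1.

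For Condition 3 we show that each $p_v$ is toral or mobile. Suppose $r(\Lambda v)$ is finite. By Lemma \ref{past}, the edges of degree $e_j$ permute this set. So there is a loop $\lambda_j$ at $v$ whose degree is a positive multiple of $e_j$. Each $v\Lambda^n$ is a single path, so the $S_{\lambda_j}$ are commuting unitaries of $p_vA_cp_v$. Thus $p_v$ is toral.

Suppose $r(\Lambda v)$ is infinite, and let $W$ be finite. By row-finiteness, only finitely many vertices lie in $W$ or emit an edge into $W$. Choose $\lambda\in\Lambda v$ whose range is none of these, and choose edges $f_j\in\Lambda^{e_j}r(\lambda)$. Then $S_\lambda,S_{f_1\lambda},\dots,S_{f_k\lambda}$ show that $p_v$ is mobile.

Finally let $\Lambda$ be connected, and let $a\in\A$ commute with $\D$ and $\A$. Then $a\in F$. For $\lambda\in\Lambda v$ we have $ap_v=S_\lambda^*aS_\lambda$, so $\|ap_v\|\le\|ap_{r(\lambda)}\|$. If $\Lambda^0$ is infinite, then $r(\Lambda v)$ is infinite by Lemma \ref{past}. Since $\|ap_u\|\to0$ as $u$ leaves finite sets, $a=0$. If $\Lambda^0$ is finite, Lemma \ref{past} shows that $F$ is spanned by the $p_v$. Commutation with the edges makes all the coefficients of $a$ equal.
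\end{proof}

\noindent{\bf Orientation over a Unitization}

We turn to the stricter form of orientability mentioned in the introduction. Suppose $\Lambda$ has no sinks and $\inf g>0$. Let $\widetilde A$ be the linear span of the $M_n$. By Proposition \ref{finite}, $M_np_v\subset A_n$. So $\widetilde A$ is the unital algebra of multipliers of $A$ with finitely many nonzero Fourier coefficients.

Fix a minimal $q\in F_c$, and let $E$ be its central support in $M$. The space $\K_n=A_nq$ is a Hilbert space, with inner product given by $x^*y\in\C q$. We call $m(n)=\dim\K_n\in\N\cup\{\infty\}$ the \emph{width} of the summand, and put $m_0=\min m$.

The width is $H_q$-periodic. It is also nondecreasing. To see this, choose an edge $f_v\in\Lambda^{e_j}v$ for each $v$; then $X_j=\sum_vS_{f_v}$ is an isometry in $M_{e_j}$. For single exit $k$-graphs with no sources, the $X_j$ are unitary and the width is constant.

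\begin{thm}\label{finitecycle}
There is a finite Hochschild $k$-cycle $c$ over $\widetilde A$ with $\pi_\D(c)=\Gamma E$ if and only if, for some integer $R\ge1$,
\begin{equation}\label{doubling}
m(n+R\One)\ge2m(n)\quad\text{whenever }m(n)>m_0.
\end{equation}
\end{thm}
\begin{proof}
Assume \eqref{doubling}. Let $h^1,\dots,h^r$ be a basis of $H_q$, with unitaries $u_j\in qA_{h^j}q$. Extend it to a linearly independent family $h^1,\dots,h^k$ in $\Z^k$. The group generated by $h^{r+1},\dots,h^k$ acts freely on $\Z^k/H_q$, so there is a transversal $Y$ for $H_q$ which is invariant under this group.

For $n\in Y$ choose an orthonormal basis $(w_{n,l})_{0\le l<m(n)}$ of $\K_n$. These are partial isometries with initial projection $q$. Their ranges are orthogonal, since $qA_{n-n'}q=0$ for distinct $n,n'\in Y$, and the ranges sum to $E$. Summing over $n\in Y$ and $l<m_0$, put
\[
P=\sum w_{n,l}w_{n,l}^*,\qquad
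U_j=\begin{cases}\sum w_{n,l}u_jw_{n,l}^*,&j\le r,\\ \sum w_{n+h^j,l}w_{n,l}^*,&j>r.\end{cases}
\]
If $P\neq0$, the $U_j$ are unitaries of $P\widetilde AP$ of degrees $h^j$, and they commute up to scalars. So $\Gamma P$ is the image of a finite cycle, by Lemma \ref{chains}(a).

Let $Q$ be the sum of all the $w_{n,l}w_{n,l}^*$ with $m(n)>m_0$. Then $E-P\le Q$. For each such $n$, \eqref{doubling} provides isometries $\theta_{n,1},\theta_{n,2}:\K_n\to\K_{n+R\One}$ with orthogonal ranges. The elements $s_i=\sum\theta_{n,i}(w_{n,l})w_{n,l}^*$ of $M_{R\One}$ satisfy $s_i^*s_j=\delta_{ij}Q$ and $Qs_i=s_i$.

We now use the familiar way of obtaining commutators from two isometries; compare \cite{Pop}. The map $\Psi(f)=\frac12(s_1fs_1^*+s_2fs_2^*)$ on $QM_0Q$ has norm at most $\frac12$. So $f=\sum_{j\ge0}\Psi^j(E-P)$ exists in $QM_0Q$, and
\[
E-P=f-\Psi(f)=\tfrac12[s_1^*,s_1f]+\tfrac12[s_2^*,s_2f].
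\]
Lemma \ref{chains}(b), applied with the isometries $X_j$, shows that $\Gamma(E-P)$ is the image of a finite boundary. Adding the two cycles gives $c$.

Conversely, let $c=\sum_\iota a^0_\iota\otimes\cdots\otimes a^k_\iota$ be such a cycle. We may take $a^j_\iota$ homogeneous, of degree $n^j_\iota$. Choose an integer $\rho\ge\max_\iota\sum_j|n^j_\iota|$. By \eqref{cl2},
\begin{equation}\label{density}
\zeta\sum_\iota\det(n^1_\iota,\dots,n^k_\iota)\,a^0_\iota\cdots a^k_\iota=E.
\end{equation}
Let $\widetilde A$ act by left multiplication on $\bigoplus_n\K_n$, where $E$ acts as the identity. Fix an integer $\ell\ge2\rho$. For $x\in\Z^k$, let $t^x_j$ act on $\K_n$ as the scalar $\min(\max(n_j-x_j,0),\ell)$. When $m(x+(\ell+\rho)\One)$ is finite, define
\[
\psi(x)=\zeta\sum_\iota\sum_{\sigma\in\Sigma_k}(-1)^\sigma\Tr\big(a^0_\iota[t^x_{\sigma(1)},a^1_\iota]\cdots[t^x_{\sigma(k)},a^k_\iota]\big).
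\]
Each operator here has finite rank, since it vanishes on $\K_n$ unless $x-\rho\One\le n\le x+(\ell+\rho)\One$.

If $x+\rho\One\le n\le x+(\ell-\rho)\One$, then the commutators simply multiply by coordinates of the degrees. By \eqref{density}, such a $\K_n$ contributes exactly $m(n)$ to $\psi(x)$. There are $O(\ell^{k-1})$ other contributing $n$, and $\|[t^x_i,a^j_\iota]\|\le\rho\|a^j_\iota\|$. Hence, with $C$ depending only on $c$,
\begin{equation}\label{box}
\Big|\psi(x)-\sum_{n\in x+[0,\ell)^k}m(n)\Big|\le C\ell^{k-1}m(x+(\ell+\rho)\One).
\end{equation}

We claim that $\psi(x')=\psi(x)$ for $x'\le x$. Replace the $t^x_i$ by the $t^{x'}_i$ one at a time. For fixed $\sigma$, each replacement changes the sum over $\iota$ by
\begin{equation}\label{change}
\sum_\iota\Tr\big(a^0_\iota[y_1,a^1_\iota]\cdots[y_k,a^k_\iota]\big).
\end{equation}
Here one factor $y_j$ is $t^{x'}_{\sigma(j)}-t^x_{\sigma(j)}$, and each other $y_i$ is $t^x_{\sigma(i)}$ or $t^{x'}_{\sigma(i)}$. Put
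\[
\Theta(a^0,\dots,a^{k-1})=a^0[y_1,a^1]\cdots[y_{j-1},a^{j-1}]\,y_j\,[y_{j+1},a^j]\cdots[y_k,a^{k-1}].
\]
The Leibniz rule gives
\[
\Theta\big(b(a^0\otimes\cdots\otimes a^k)\big)=(-1)^ja^0[y_1,a^1]\cdots[y_k,a^k]+(-1)^{k-1}[\Theta(a^0,\dots,a^{k-1}),a^k].
\]
The operator $\Theta(a^0_\iota,\dots,a^{k-1}_\iota)$ vanishes on $\K_n$ unless $x'-\rho\One\le n\le x+(\ell+\rho)\One$, so it has finite rank. Since $bc=0$, the sum \eqref{change} is a sum of traces of commutators of finite rank operators with bounded ones. It therefore vanishes, which proves the claim.

Suppose that \eqref{doubling} fails for every $R$. Then for each $\ell$ there is $x$ with $m(x)>m_0$ and $m(x+(\ell+\rho)\One)<2m(x)$. In particular these widths are finite. By monotonicity there is $x'\le x$ with $m(x'+(\ell+\rho)\One)=m_0$. Applying \eqref{box} at $x$ and at $x'$ gives
\[
\ell^k(m(x)-m_0)\le3C\ell^{k-1}m(x).
\]
Since $m(x)\le(m_0+1)(m(x)-m_0)$, we get $\ell\le3C(m_0+1)$. This is false for large $\ell$.
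\end{proof}

If $M$ has only finitely many such summands, adding the cycles shows that $\Gamma$ is the image of a finite cycle exactly when every summand satisfies \eqref{doubling}. With infinitely many summands, we claim the result only for each summand separately.

\noindent{\bf Irreducibility}

\begin{prop}\label{nine}
Conditions 1 to 9 hold if and only if there is a vertex $u$ with the following properties:

{\rm(a)} for each $j$, the set $u\Lambda^{e_j}$ consists of a single edge, whose source is $u$;

{\rm(b)} for each vertex $v$ there is $n$ such that every path in $v\Lambda^{\le n}$ has source $u$.

\noindent In that case $A\cong\K(\ell^2I)\otimes C(\T^k)$.
\end{prop}
\begin{proof}
Given (a), each $u\Lambda^n$ is a single loop $\lambda_n$, and $p_uAp_u\cong C(\T^k)$. Given (b), the elements $S_\mu S^*_{\lambda_{d(\mu)}}$ with $\mu\in v\Lambda^{\le n}$ are partial isometries in $F$. They have initial projection $p_u$, and their ranges are orthogonal with sum $p_v$. So $A\cong\K(\ell^2I)\otimes C(\T^k)$ equivariantly, and Theorem \ref{torus} applies.

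Conversely, suppose the nine conditions hold. By Theorem \ref{torus}, $F\cong\K(\ell^2I)$. By Lemma \ref{kappa} some $p_w$ is minimal, and $H_{p_w}$ has finite index. So $p_wA_{l\One}\ne0$ for arbitrarily large $l$, and every $w\Lambda^n$ is nonempty. By minimality it contains just one path. Call the source of this path $w_n$. Then $w_n\Lambda^l$ is a single path, with source $w_{n+l}$.

Since $F$ is simple, $p_wFp_{w_{e_j}}\neq0$. Hence some paths $\mu\in w\Lambda^n$ and $\nu\in w_{e_j}\Lambda^n$ share a source, which says that $w_n=w_{n+e_j}$. This equality persists as $n$ increases. So $u=w_n$ satisfies (a) for large $n$.

For any $v$, we can write $p_v$ as a finite sum $\sum x_ix_i^*$ with $x_i\in p_vFp_u\subset F_c$. By (a), the $x_i$ are combinations of finitely many $S_\mu S_\nu^*$ with $s(\mu)=u$. Extending by loops at $u$, we may assume that all these $\mu$ have the same degree $n$. If $\lambda\in v\Lambda^{\le n}$ then $S_\lambda^*p_v\ne0$, so $S_\lambda^*S_\mu\neq0$ for one of these $\mu$. Thus $\lambda=\mu$, which proves (b).
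\end{proof}

\noindent{\bf Examples}

(1) In a single exit $k$-graph, $F$ is abelian. So each $p_v^{op}$ belongs to $\cn$ and commutes with $\A$ and $\D$. Condition 9 therefore fails as soon as there are two vertices, contrary to \cite[Theorems 3.4 and 4.4]{PRS2}.

(2) Take vertices $0,1,2,\dots$, a loop at $0$, and edges $j\to j+1$. This graph is not single exit. By Proposition \ref{nine} it gives a nonunital triple satisfying all nine conditions.

(3) Take an infinite tree with no sinks in which every vertex receives exactly one edge, and let $g=1$. Conditions 1 to 8 and 9$'$ hold. Here $A=\K(\ell^2\Lambda^0)$, and $m(n)$ counts the vertices at height $n$. Condition \eqref{doubling} holds for the line, and for a half-line which runs into a binary tree. It fails for a line which forks once.

(4) Take vertices $(i,j)$ with $i\ge1$ and $j\le0$, and edges $(i,j-1)\to(i,j)$ and $(i,0)\to(i+1,0)$. Put $g(i,0)=i$, and $g(i,j)=1$ for $j<0$. This single exit graph satisfies Condition 5. But $A$ is an infinite direct sum of copies of $\K$, so $K_0(A)$ is not finitely generated. Thus the necessity claim in \cite[Proposition 3.3]{PRS2} fails.

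(5) Let $\Omega$ be a Sturmian subshift. Take as vertices the pairs $(n,w)$, where $n\in\Z$ and $w$ is a word of $\Omega$ of length $\max(n,0)$. The edges of degrees $e_1$ and $e_2$ leaving $(n,w)$ go to level $n-1$, deleting respectively the last and the first letter, if there is one. This is a connected, locally finite, single exit $2$-graph with no sources. Word frequencies give a faithful graph trace.

The infinite path space is $\Omega\times\Z$. Both shifts raise the level by one, and they differ by the shift of $\Omega$. So $A\cong\K\otimes(C(\Omega)\rtimes\Z)$, which has $K_0=\Z^2$ and $K_1=\Z$ by \cite{PSS}. However, any graph trace has the same total on every level, and level $n\geq0$ has $n+1$ vertices. So $\inf g=0$ and Condition 5 fails, contrary to \cite[Proposition 4.1]{PRS2}.

The following theorem collects our results for $k$-graphs.

\begin{thm}\label{main}
Let $\Lambda$ be a row-finite locally convex $k$-graph with a faithful graph trace $g$, and consider its gauge spectral triple.

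{\rm(1)} Conditions 2, 4, 6 and 8 hold. If $\Lambda$ has no sinks then Conditions 1 and 3 hold, and if it is also connected then Condition 9$'$ holds.

{\rm(2)} Conditions 1 to 8 hold if and only if $\inf g>0$ and, for every vertex $v$, the set
\[
\{d(\mu)-d(\nu):r(\nu)=v,\ s(\mu)=s(\nu)\}
\]
has positive density. The density requirement is automatic if $\Lambda$ has no sinks or has no sources.

{\rm(3)} Conditions 1 to 9 hold if and only if $\Lambda$ has a vertex $u$ as in Proposition \ref{nine}.

In particular, a connected $k$-graph with no sinks satisfies Conditions 1 to 8 and 9$'$ exactly when $\inf g>0$. It admits such a trace exactly when $\sup_n|v\Lambda^{\le n}|<\infty$ for every vertex $v$.
\end{thm}
\begin{proof}
Part (1) is Theorem \ref{torus} together with Proposition \ref{nosinks}, and part (3) is Proposition \ref{nine}.

The set in (2) is $\Sp(p_v)$. When $\inf g>0$, it contains $\Sp(q)$ for some minimal $q\le p_v$. Conversely, by Lemma \ref{kappa}, each $\Sp(q)$ with $q$ minimal is a translate of some $\Sp(p_v)$. So the equivalence follows from Theorem \ref{torus}(1) and the identity $\kappa=\inf g$. The set contains $\N^k$ if there are no sinks, and $-\N^k$ if there are no sources. The final assertion is in Lemma \ref{kappa}.
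\end{proof}

\begin{thebibliography}{99999}

\bibitem[BW]{BW} J. Block and S. Weinberger, {\em Aperiodic tilings, positive scalar curvature, and amenability of spaces}, J. Amer. Math. Soc. {\bf 5} (1992), 907--918.

\bibitem[CGRS]{CGRS} A. Carey, V. Gayral, A. Rennie and F. Sukochev, {\em Index theory for locally compact noncommutative geometries}, Mem. Amer. Math. Soc. {\bf 231} (2014); arXiv:1107.0805.

\bibitem[CPR]{CPR} A. Carey, J. Phillips and A. Rennie, {\em Semifinite spectral triples associated with graph $C^*$-algebras}, arXiv:0707.3853.

\bibitem[C1]{C1} A. Connes, {\em Gravity coupled with matter and the foundation of non-commutative geometry}, Comm. Math. Phys. {\bf 182} (1996), 155--176.

\bibitem[GGISV]{GGISV} V. Gayral, J. M. Gracia-Bond\'{\i}a, B. Iochum, T. Sch\"ucker and J. C. V\'arilly, {\em Moyal planes are spectral triples}, Comm. Math. Phys. {\bf 246} (2004), 569--623.

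\bibitem[GVF]{GVF} J. M. Gracia-Bond\'{\i}a, J. C. V\'arilly and H. Figueroa, {\em Elements of Noncommutative Geometry}, Birkh\"auser, Boston, 2001.

\bibitem[OPT]{OPT} D. Olesen, G. K. Pedersen and M. Takesaki, {\em Ergodic actions of compact abelian groups}, J. Operator Theory {\bf 3} (1980), 237--269.

\bibitem[PRen]{PRen} D. Pask and A. Rennie, {\em The noncommutative geometry of graph $C^*$-algebras I: the index theorem}, J. Funct. Anal. {\bf 233} (2006), 92--134.

\bibitem[PRS1]{PRS1} D. Pask, A. Rennie and A. Sims, {\em The noncommutative geometry of $k$-graph $C^*$-algebras}, arXiv:math/0512438.

\bibitem[PRS2]{PRS2} D. Pask, A. Rennie and A. Sims, {\em Noncommutative manifolds from graph and $k$-graph $C^*$-algebras}, arXiv:math/0701527. Statement numbers refer to the arXiv version.

\bibitem[Pop]{Pop} C. Pop, {\em Finite sums of commutators}, Proc. Amer. Math. Soc. {\bf 130} (2002), 3039--3041.

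\bibitem[PSS]{PSS} I. Putnam, K. Schmidt and C. Skau, {\em $C^*$-algebras associated with Denjoy homeomorphisms of the circle}, J. Operator Theory {\bf 16} (1986), 99--126.

\bibitem[RSY]{RSY} I. Raeburn, A. Sims and T. Yeend, {\em Higher-rank graphs and their $C^*$-algebras}, Proc. Edinb. Math. Soc. {\bf 46} (2003), 99--115.

\bibitem[R1]{R1} A. Rennie, {\em Smoothness and locality for nonunital spectral triples}, $K$-Theory {\bf 28} (2003), 127--165.

\bibitem[RV]{RV} A. Rennie and J. C. V\'arilly, {\em Reconstruction of manifolds in noncommutative geometry}, arXiv:math/0610418.

\bibitem[W]{W} C. Wahl, {\em Index theory for actions of compact Lie groups on $C^*$-algebras}, arXiv:0707.3207.

\end{thebibliography}
\end{document}
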